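\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{{\mathbb F}_2}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sspan}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Vertex-Minor Universal Graphs and the Interlace Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis-Monaghan and Sarmiento showed in \cite{ES07} that one
coefficient of the vertex-nullity interlace polynomial recognizes the
bipartite distance hereditary graphs. We show that one evaluation of
the interlace polynomial $Q(G;x)$ of Aigner and van der Holst
\cite{AH04} recognizes the opposite extreme. For every real $x\geq 0$
we prove that random isotropic systems are asymptotically extremal for
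$Q$. We then prove that if a sequence of graphs is asymptotically
extremal at a single point $x\neq 3$, its vertex-minors on
{\em every} set of $k$ vertices are equidistributed, for each fixed
$k$. Such graphs are therefore $k$-vertex-minor universal. For example,
a graph on $n$ vertices has at least $(2-o(1))(3/2)^n$ induced Eulerian
subgraphs, and if it has only $(2+o(1))(3/2)^n$, then it contains every
graph on every $k$ of its vertices as a vertex-minor. We furthermore
show that excluding any vertex-minor raises $Q(G;x)/3^n$ from its minimum
$e^{O(\log^2x)}$ to at least $e^{c\sqrt x}$. Finally, we determine
the Ramsey multiplicity of edgeless vertex-minors, and prove that the
polynomial Ramsey bound conjectured by Ascoli, Frederickson,
Frederickson, McFarland and Post in \cite{AFFMP} holds, with one
absolute exponent, in all proper vertex-minor-closed classes.
\end{abstract}

\section{Introduction}\label{intro}

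Arratia, Bollob\'as and Sorkin introduced the vertex-nullity interlace
polynomial $q_N$ in \cite{ABS}, where they also studied its extremal
values, and gave a two-variable extension in \cite{ABSb}.
A recurring question is how much of the structure of a graph these
polynomials see. Ellis-Monaghan and Sarmiento \cite{ES07} gave an exact
answer at the structured end. They called the linear coefficient of
$q_N$ the $\gamma$ invariant, and proved that a simple graph has
$\gamma=2$ precisely when it is bipartite distance hereditary with at
least two vertices.

Here we ask whether an interlace polynomial can certify that a graph is
as rich as a random one. The extremal values of $q_N$ cannot do this.
That polynomial has non-negative coefficients, $q_N(G;0)=0$ and
$q_N(G;2)=2^n$, so $q_N(K_n;x)=2^{n-1}x$ is extremal at every $x\geq0$,
and $K_n$ is again distance hereditary. The situation is different for
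the polynomial $Q(G;x)$ of Aigner and van der Holst \cite{AH04}, which
is Bouchet's global Tutte--Martin polynomial (see \cite{Bou05}). It
uses all three ways of removing a vertex, where $q_N$ uses two.
Danielsen and Parker \cite{DP10} computed $Q$ for all graphs on at most
$12$ vertices and observed that the smallest values of $Q(G;4)$ belong
to the best quantum codes.

The appropriate notion of richness is $k$-vertex-minor universality,
which asks that every graph on every set of $k$ vertices be a
vertex-minor. Cautr\`es, Claudet, Mhalla, Perdrix, Savin and Thomass\'e
\cite{Cau24} constructed such graphs. Ascoli, Frederickson,
Frederickson, McFarland and Post \cite{AFFMP} proved that almost all
graphs are $\Omega(\sqrt n)$-vertex-minor universal, and Chao and Xu
\cite{CX} treated other edge densities. These results concern random or
specially built graphs. Our criterion gives a smaller $k$, but it
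applies to any given graph and involves a single number, in the manner
of the quasirandomness theorem of Chung, Graham and Wilson
\cite{CGW89}.

In Section \ref{iso} we read the coefficients of $Q$ as probabilities
for a random chain of vertex-minors. Section \ref{null} contains the
estimate behind all of our results, that a random null word very rarely
occupies much more than half of the vertices. In Section \ref{extremal}
we deduce that, over all graphs on $n$ vertices, the quotient
$Q(G;x)/(3^{n-1}x)$ has maximum (for $0\leq x\leq3$) or minimum (for
$x\geq3$) tending to
\begin{equation}\label{Phi}
\Phi(x)=\prod_{i\geq2}\frac{2^i-2+x}{2^i+1}.
\end{equation}

Section \ref{universal} contains the main result, Theorem \ref{main}.
Graphs that approach this bound at one point $x\neq3$ approach it on all
of $[0,3]$, have equidistributed vertex-minors on every $k$-set, and are
$k$-vertex-minor universal. Along the way we show that the
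equidistribution of vertex-minors of all fixed orders is already decided
by those on two vertices.

The degree of $Q(G;x)$ is the order of the largest edgeless vertex-minor
of $G$ (see \cite{DP10}). It is conjectured in \cite{AFFMP} to be at
least $n^c$ for an absolute constant $c>0$, and the bound proved there is
logarithmic. For graphs excluding a vertex-minor $H$, a bound $n^{c(H)}$
follows from work of Chudnovsky and Oum \cite{CO18}. In Section
\ref{matroid} we obtain $n^{1/10}$ for every $H$, and show that such
graphs stay far above the minimum of $Q$ at large $x$. We make no use of
the structure theorem for excluded vertex-minors announced in
\cite{BGMMW}. The conjecture of \cite{AFFMP} for arbitrary graphs is not
settled here.

\section{The interlace polynomial and isotropic systems}\label{iso}

Graphs are simple, and $G$ has vertex set $V$, order $n\geq1$, and
adjacency matrix $A$ over $\F$. {\em Local complementation} at a vertex
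toggles all edges among its neighbors. Graphs related by local
complementations are {\em locally equivalent}, and a {\em vertex-minor}
of $G$ is an induced subgraph of a locally equivalent graph. We call $G$
{\em $k$-vertex-minor universal} if, for every $U\subseteq V$ with
$|U|=k$, every graph with vertex set $U$ is a vertex-minor of $G$.

\begin{defi}\rm
The {\em interlace polynomial} of Aigner and van der Holst is
$$Q(G;x)=\sum_{T\subseteq S\subseteq V}(x-2)^{\dim\ker(A[S]+I_T)},$$
where $I_T$ is the diagonal matrix with ones in the positions of $T$. We
write
$$\Qh(G;x)=\frac{Q(G;x)}{3^{n-1}x}.$$
\end{defi}

Proposition \ref{pgf} will show that $\Qh$ is a polynomial. Its value
at $0$ is the normalized linear coefficient of $Q$, the counterpart of
$\gamma$, and $\Qh(G;3)=1$ for all $G$. In terms of the two-variable
polynomial $q$ of \cite{ABSb}, $Q(G;x)$ is the average of $q(G';3,2x-3)$
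over the $2^n$ graphs $G'$ obtained by adding loops to $G$. By
\cite{AH04}, $Q(G;4)/2^n$ counts the {\em induced Eulerian subgraphs}
of $G$, that is, the sets $S$ for which $G[S]$ has only even degrees.

We work with the isotropic systems of Bouchet \cite{Bou87}. Let
$K=\F^2$, and let $\omega(a,b)$ be $1$ if $a,b\in K$ are distinct and
non-zero, and $0$ otherwise. Summing over coordinates gives a
non-degenerate alternating form $\omega$ on $K^V$. Elements of $K^V$ are
{\em words}, and $|w|$ is the number of non-zero coordinates of $w$.

\begin{defi}\rm
An {\em isotropic system} on $V$ is a subspace $L\subseteq K^V$ with
$L=L^\perp$, so that $\dim L=|V|$. A {\em state} is a word $\tau$ with
no zero coordinate. For $U\subseteq V$ let
$$Z_U(\tau)=\{w\in L: w_v\in\{0,\tau_v\}\text{ for all }v\notin U\}.$$
The {\em minor} $L_\tau[U]$ consists of the restrictions to $U$ of the
words in $Z_U(\tau)$. The elements of $Z(\tau)=Z_\emptyset(\tau)$ are
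the {\em null words} of $\tau$, and $\nu(\tau)=\dim Z(\tau)$.
\end{defi}

The minor $L_\tau[U]$ is an isotropic system on $U$ \cite{Bou87}. It
depends only on the values of $\tau$ outside $U$, and it may be formed
by removing one vertex at a time. The number of isotropic systems on a
$k$-set is
$$N_k=\prod_{i=1}^k(2^i+1)<2.4\cdot2^{k(k+1)/2}.$$

A graph determines the system $L(G)$ of all words
$(y_v,(Ay)_v)_{v\in V}$ with $y\in\F^V$. Let $\tau_v$ be $(0,1)$ outside
$S$, $(1,0)$ on $S- T$, and $(1,1)$ on $T$. Then
$\nu(\tau)=\dim\ker(A[S]+I_T)$. Thus $Q(G;x)=Q(L(G);x)$, where
\begin{equation}\label{state}
Q(L;x)=\sum_\tau(x-2)^{\nu(\tau)}.
\end{equation}
Two systems are {\em equivalent} if one is carried to the other by
applying an invertible linear map of $K$ in each coordinate. Equivalent
systems have the same polynomial.

\begin{thm}[Bouchet \cite{Bou88}]\label{bouchet}
Every isotropic system is equivalent to $L(G)$ for some graph $G$. A
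graph $H$ on $U\subseteq V$ is a vertex-minor of $G$ if and only if
$L(H)$ is equivalent to $L(G)_\tau[U]$ for some state $\tau$. In
particular, $L(G)$ and $L(G')$ are equivalent if and only if $G$ and
$G'$ are locally equivalent.
\end{thm}

A vertex $v$ is {\em singular} in a system if the system contains a word
whose only non-zero coordinate is $v$. The singular vertices of $L(G)$
are the isolated vertices of $G$. The following description of the
removal of one vertex is standard.

\begin{prop}\label{one}
Let $L'$ be an isotropic system on $U\cup\{v\}$, where $v\notin U$ and
$|U|=k$.
\begin{enumerate}
\item If $v$ is singular, then $L'=M\oplus\sspan{s}$ for a system $M$ on
$U$ and a non-zero $s\in K$. All three minors of $L'$ on $U$ equal $M$.
\item If $v$ is not singular, then restriction to $U$ is injective on
$L'$, and $D=\{w|_U:w\in L',\ w_v=0\}$ has dimension $k-1$. The three
values of $\tau_v$ give the three systems on $U$ that contain $D$, once
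each.
\end{enumerate}
\end{prop}
\begin{proof}
If $L'$ contains the word equal to $s\neq0$ at $v$ and to $0$ elsewhere,
then orthogonality gives $w_v\in\sspan s$ for all $w\in L'$. This proves
part 1. Conversely, if $w_v\in\sspan s$ for all $w\in L'$, then that word
lies in $L'^\perp=L'$. So in part 2 the map $w\mapsto w_v$ is onto $K$.
The preimages of the three lines of $K$ are distinct $k$-dimensional
spaces containing its kernel, and restriction to $U$ is injective
because $v$ is not singular. Exactly three systems contain $D$, since
$D^\perp/D$ has dimension $2$.
\end{proof}

Given an ordering $v_1,\dots,v_n$ of $V$ and a uniformly random state
$\tau$, put $U_k=\{v_1,\dots,v_k\}$ and $M_k=L_\tau[U_k]$. Let $\xi_k$
be $1$ if $v_k$ is singular in $M_k$, and $0$ otherwise, and put
$$\sigma_k=\xi_1+\dots+\xi_k,\qquad \sigma=\sigma_n.$$
Note that $\xi_1=1$ always. We use the convention $0^0=1$.

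\begin{prop}\label{pgf}
For every ordering of $V$, $\Qh(L;3t)=\E\,t^{\sigma-1}$.
\end{prop}
\begin{proof}
Restriction maps the null words of $L$ onto those of $M_{n-1}$. Its
kernel is zero unless $L=M\oplus\sspan s$ and $\tau_{v_n}=s$, when it
has dimension $1$. By (\ref{state}), $Q(L;x)=xQ(M;x)$ if $v_n$ is
singular, and otherwise $Q(L;x)$ is the sum of the polynomials of the
three minors. Induction gives $Q(L;3t)/3^n=\E\,t^\sigma$.
\end{proof}

Let $\theta_i=3/(2^i+1)$, and let $\Phi_k(x)$ be the product of the
factors of (\ref{Phi}) with $2\leq i\leq k$. Thus
$\Phi_k(3t)=\prod_{i=2}^k(1-\theta_i+\theta_it)$. The next computation
is essentially that of Poonen and Rains \cite{PR12} for random maximal
isotropic subspaces.

\begin{prop}\label{random}
If $L$ is chosen uniformly among the isotropic systems on $V$, then the
$\xi_i$ are independent and $\Pr(\xi_i=1)=\theta_i$. Hence the average of
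$\Qh(L;x)$ is $\Phi_n(x)$.
\end{prop}
\begin{proof}
The symplectic group of $K^{U_{n-1}}$ preserves the distribution of $L$,
commutes with the removal of $v_n$, and is transitive on the systems on
$U_{n-1}$ by Witt's theorem. So $M_{n-1}$ is uniform. By Proposition
\ref{one},
$$\Pr(M_{n-1}=M,\ \xi_n=1)=3/N_n=\theta_n/N_{n-1}$$
for each $M$. Thus $\xi_n$ is independent of $M_{n-1}$, and the result
follows by induction.
\end{proof}

\section{Null words and the types of vertices}\label{null}

The {\em bias} of a word $w\in K^m$ is $b(w)=1-2|w|/m$. Put
$$\delta_m(\eps)=3\exp(-\eps^4m/2048).$$
In the following theorem $\sspan\tau$ denotes the space of all words
with $w_i\in\{0,\tau_i\}$ for every $i$. The subspace $C$ is arbitrary.

\begin{thm}\label{half}
Let $C$ be a subspace of $K^m$. Choose a state $\tau$ uniformly, and
then choose $w$ uniformly in $C\cap\sspan\tau$. For $0<\eps\leq1$,
$$\Pr(b(w)\leq-\eps)\leq\delta_m(\eps).$$
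Consequently $\E\max(-b(w),0)\leq19\,m^{-1/4}$.
\end{thm}
\begin{proof}
Let $d(\tau)=\dim(C\cap\sspan\tau)$, with mean $\bar d$. Put
$\rho=\eps/4$ and $r=\eps^2m/64$. Form a second state $\tau'$ from
$\tau$ by treating the coordinates independently, of each other and of
$w$: keep $\tau_i$ with probability $1-\rho$, and change it to each of
the other two non-zero values with probability $\rho/2$. The transition
probabilities $\kappa(\tau,\tau')$ are symmetric, so $\tau'$ is uniform.

Changing one coordinate of a state changes $d$ by at most $1$. By the
bounded differences inequality \cite{McD89}, each of the events
$d(\tau)<\bar d-r$ and $d(\tau')>\bar d+r$ has probability at most
$\exp(-2r^2/m)=\exp(-\eps^4m/2048)$. Let $p$ be the probability that
neither occurs and that $|w|\geq(1+\eps)m/2$.

Fix $\tau'$ and a word $w\in C$, and let
$X=\{i:w_i\notin\{0,\tau'_i\}\}$. The condition $w\in\sspan\tau$
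prescribes $\tau_i$ where $w_i\neq0$ and leaves it free elsewhere. Hence
$$\sum_{\tau:\,w\in\sspan\tau}\kappa(\tau,\tau')
=(\rho/2)^{|X|}(1-\rho)^{|w|-|X|}.$$
Since $K/\{0,\tau_i'\}$ has two elements, two words of $C$ with the same
set $X$ differ by an element of $C\cap\sspan{\tau'}$. So each $X$ arises
from at most $2^{d(\tau')}\leq2^{\bar d+r}$ words. Each pair $(\tau,w)$
that contributes to $p$ has probability at most $3^{-m}2^{-\bar d+r}$.
Summing over $\tau'$ and $X$ gives
$$p\leq4^r(1-\rho)^{(1+\eps)m/2}\Bigl(1+\frac{\rho}{2(1-\rho)}\Bigr)^m
\leq4^r\exp\Bigl(\frac{\rho m}2(2\rho-\eps)\Bigr)\leq e^{-\eps^2m/32},$$
where we used $1/(1-\rho)\leq1+2\rho$. Adding the three bounds proves
the first claim. The second follows because
$\int_0^\infty\delta_m(\eps)\,d\eps=3\,\Gamma(5/4)(2048/m)^{1/4}$.
\end{proof}

Now fix an isotropic system $L$ on $V$ and a set $U$ of $k<n$ vertices.
Choose $\tau$ uniformly, then $w$ uniformly in $Z_U(\tau)$, and choose
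$v$ uniformly in $V- U$, independently of both. We write $\Pr_U$ and
$\E_U$ for this experiment, and $\E_U[f;{\cal A}]$ for the expectation of
$f$ times the indicator of the event $\cal A$. Let $b_U(w)$ be the bias
of the restriction of $w$ to $V- U$. That restriction is distributed as
in Theorem \ref{half}, with $C$ the restriction of $L$ to $V- U$. Hence
the theorem applies to $b_U(w)$ with $m=n-k$.

\begin{defi}\rm
For $v\notin U$, let $\lambda_v$ be the linear functional on $Z_U(\tau)$
given by $w_v=\lambda_v(w)\tau_v$. Put $M=L_\tau[U]$. If $\lambda_v(w)$
depends only on $w|_U$, then the {\em type} of $v$ is the resulting
element of the dual space $M^*$. Otherwise the type is $\infty$. We
write
$$\pi_U(M)=\Pr(L_\tau[U]=M),$$
$$\pi_U(M,\lambda)=\Pr(L_\tau[U]=M\text{ and $v$ has type }\lambda).$$
\end{defi}

\begin{prop}\label{types}
Let $M$ and $M'$ be isotropic systems on $U$.
\begin{enumerate}
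\item The vertex $v$ has type $0$ or $\infty$ if and only if it is
singular in $L_\tau[U\cup\{v\}]$. Moreover $\pi_U(M,0)=2\pi_U(M,\infty)$.
\item If $\lambda\in M^*$ and $\lambda'\in M'^*$ are non-zero and have
the same kernel, then $\pi_U(M,\lambda)=\pi_U(M',\lambda')$.
\item If $\lambda\in M^*$, then
$$\pi_U(M,0)-\pi_U(M,\lambda)
=2\,\E_U\bigl[b_U(w);\ L_\tau[U]=M,\ \lambda(w|_U)=1\bigr].$$
\end{enumerate}
\end{prop}
\begin{proof}
Condition on $v$ and on $\tau$ outside $U\cup\{v\}$. This fixes
$L'=L_\tau[U\cup\{v\}]$, and the restriction of $Z_U(\tau)$ to
$U\cup\{v\}$ is $\{w\in L':w_v\in\{0,\tau_v\}\}$. We apply Proposition
\ref{one}. If $L'=M\oplus\sspan s$, then the type is $\infty$ for
$\tau_v=s$ and $0$ for the other two values. If $v$ is not singular,
then the type is the functional with kernel $D$, and the three systems
containing $D$ are equally likely. This proves parts 1 and 2.

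For part 3, fix $\tau$ with $L_\tau[U]=M$. The bias $b_U(w)$ is the
average of $(-1)^{\lambda_v(w)}$ over $v\notin U$. By orthogonality of
characters, the proportion of vertices of type $\lambda$ is the average
of $b_U(w)(-1)^{\lambda(w|_U)}$ over $w\in Z_U(\tau)$. Subtract this from
the same expression for $\lambda=0$, and average over $\tau$.
\end{proof}

By part 1,
\begin{equation}\label{total}
\pi_U(M)=\bigl(2^k+\tfrac12\bigr)\pi_U(M,0)
-\sum_{\lambda\in M^*}\bigl(\pi_U(M,0)-\pi_U(M,\lambda)\bigr).
\end{equation}

\section{Extremal values of the interlace polynomial}\label{extremal}

From now on the ordering $v_1,\dots,v_n$ is uniformly random and
independent of $\tau$. We first show that, whatever has happened at
$v_1,\dots,v_k$, the vertex $v_{k+1}$ is essentially at least as likely
to be singular as it is in a random system.

\begin{prop}\label{step}
Let $L$ be any isotropic system on $V$, let $1\leq k<n$ and
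$0<\eps\leq1$, and let $g$ be a function of $\xi_1,\dots,\xi_k$ with
values in $[0,1]$. Then
$$\E[g\,\xi_{k+1}]\geq\theta_{k+1}(1-2^k\eps)\,\E g-3\delta_{n-k}(\eps).$$
\end{prop}
\begin{proof}
Condition on $v_1,\dots,v_k$, and put $U=U_k$. Let
$$e(M)={\Pr}_U\bigl(L_\tau[U]=M,\ b_U(w)\leq-\eps\bigr),$$
so that $\sum_Me(M)\leq\delta_{n-k}(\eps)$ by Theorem \ref{half}. Given
$\tau$, a non-zero functional takes the value $1$ with probability
$\frac12$. So part 3 of Proposition \ref{types} gives
$$\pi_U(M,0)-\pi_U(M,\lambda)\geq-\eps\,\pi_U(M)-2e(M).$$
Substitute this in (\ref{total}) and multiply by $\theta_{k+1}$. Since
$\theta_{k+1}(2^k+\frac12)=\frac32$, we obtain
$$\Pr(M_k=M,\ \xi_{k+1}=1)=\tfrac32\pi_U(M,0)
\geq\theta_{k+1}(1-2^k\eps)\pi_U(M)-3e(M).$$
Now $g$ is determined by $M_k$ and $\tau|_U$, and $\tau|_U$ is
independent of the pair $(M_k,\xi_{k+1})$. Multiply the last inequality
by the average of $g$ over $\tau|_U$ with $M_k=M$, and sum over $M$.
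\end{proof}

\begin{thm}\label{ext}
Fix $x\geq0$, and let $G$ range over all graphs on $n$ vertices. As
$n\to\infty$,
$$\max_G\Qh(G;x)\to\Phi(x)\ \text{ if }x\leq3,\qquad
\min_G\Qh(G;x)\to\Phi(x)\ \text{ if }x\geq3.$$
\end{thm}
\begin{proof}
Put $t=x/3$ and $\psi_k=\E\,t^{\sigma_k-1}$. Then $\psi_1=1$ and
$$\psi_{k+1}=\psi_k+(t-1)\,\E[t^{\sigma_k-1}\xi_{k+1}].$$
For fixed $k$, apply Proposition \ref{step} with $\eps=n^{-1/5}$ and
$g=t^{\sigma_k-1}/\max(1,t)^k$. It gives
$\E[t^{\sigma_k-1}\xi_{k+1}]\geq\theta_{k+1}\psi_k-o(1)$, uniformly in
$G$. Using this and Proposition \ref{pgf}, for $t\leq1$ we have
\begin{equation}\label{chain}
\frac{\psi_{k+1}}{\Phi_{k+1}(x)}\leq\frac{\psi_k}{\Phi_k(x)}+o(1)
\qquad\text{and}\qquad\Qh(G;x)\leq\psi_k,
\end{equation}
and for $t\geq1$ both inequalities are reversed. So $\Qh(G;x)$ is at
most, respectively at least, $\Phi_k(x)+o(1)$ for each $k$. Letting
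$k\to\infty$ gives one half of each limit. For the other half, by
Proposition \ref{random} and Theorem \ref{bouchet}, the number
$\Phi_n(x)$ lies between the minimum and the maximum of $\Qh(G;x)$.
\end{proof}

The product (\ref{Phi}) telescopes to $\Phi(4)=\frac32$ and
$\Phi(\frac52)=\frac45$.

\begin{cor}\label{values}
Among graphs on $n$ vertices, the least number of induced Eulerian
subgraphs is $(2+o(1))(3/2)^n$. The greatest linear coefficient of $Q$ is
$(\Phi(0)+o(1))3^{n-1}$, where $\Phi(0)\approx0.1817$.
\end{cor}

The same inequality shows that random systems have the fewest edgeless
vertex-minors. Call a system {\em edgeless} if all its vertices are
singular. There are $3^k$ such systems on a $k$-set.

\begin{cor}\label{mult}
Uniformly for graphs $G$ on $n$ vertices and $1\leq k\leq\frac16\log_2n$,
the proportion of pairs $(U,\tau)$ with $|U|=k$ for which
$L(G)_\tau[U]$ is edgeless is at least $(1-o(1))3^k/N_k$. For some $G$ it
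is at most $3^k/N_k$.
\end{cor}
\begin{proof}
The proportion is $\E[\xi_1\cdots\xi_k]$. Apply Proposition \ref{step}
successively to $g=\xi_1\cdots\xi_j$ for $j<k$, with $\eps=n^{-1/5}$.
Since $\theta_1\cdots\theta_k=3^k/N_k$, this gives the lower bound
$$(1-2^k\eps)\,3^k/N_k-3k\,\delta_{n-k}(\eps).$$
Here $2^k\eps\leq n^{-1/30}$ and $N_k=e^{O(\log^2n)}$, while the last
term is $e^{-\Omega(n^{1/5})}$. The second claim follows from
Proposition \ref{random} and Theorem \ref{bouchet}.
\end{proof}

\section{Extremal graphs and vertex-minor universality}\label{universal}

We now study the graphs that come close to the bounds of Theorem
\ref{ext}. Throughout, $L=L(G)$. For a set $U$ of $k$ vertices, with
$1\leq k<n$, let
$$\Delta(U)=\E_U\bigl[\,|b_U(w)|;\ w|_U\neq0\bigr].$$
We show first that this quantity controls the distribution of the minor
on $U$, and then that it is controlled by $Q$.

\begin{prop}\label{equi}
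For every isotropic system $M$ on $U$,
$$|\pi_U(M)-1/N_k|\leq2^{k+3}\Delta(U).$$
\end{prop}
\begin{proof}
Write $\Delta(U)=\sum_M\Delta_M$, where $\Delta_M$ is the contribution of
the event $L_\tau[U]=M$. Call two systems on $U$ {\em adjacent} if their
intersection has dimension $k-1$. For adjacent $M$ and $M'$, parts 2 and
3 of Proposition \ref{types} give
$$|\pi_U(M,0)-\pi_U(M',0)|\leq2\Delta_M+2\Delta_{M'}.$$
Any two systems $M\neq M'$ are joined by a path of adjacent ones. Indeed,
for $z\in M'- M$ the system $(M\cap z^\perp)+\{0,z\}$ is adjacent to $M$
and has a larger intersection with $M'$. Summing along a path without
repetitions gives $|\pi_U(M,0)-\pi_U(M',0)|\leq4\Delta(U)$ for all $M$
and $M'$.

A non-zero element of $M$ is sent to $1$ by exactly $2^{k-1}$
functionals. So, by part 3 of Proposition \ref{types}, the sum in
(\ref{total}) has absolute value at most $2^k\Delta_M$. Therefore, for
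$M\neq M'$,
$$|\pi_U(M)-\pi_U(M')|\leq(2^{k+2}+2)\Delta(U)+2^k\Delta(U)
\leq2^{k+3}\Delta(U).$$
Averaging over $M'$ gives the result.
\end{proof}

\begin{prop}\label{compare}
If $U'\subseteq U$, then for every $z\in L$,
$${\Pr}_U(w=z)\leq3^{|U- U'|}\,{\Pr}_{U'}(w=z).$$
\end{prop}
\begin{proof}
Condition on $\tau$ outside $U$, and suppose $z\in Z_U(\tau)$. With
probability at least $3^{-|U- U'|}$ we also have $z\in Z_{U'}(\tau)$.
Since $Z_{U'}(\tau)\subseteq Z_U(\tau)$, the word $z$ is then chosen from
$Z_{U'}(\tau)$ with probability at least $1/|Z_U(\tau)|$.
\end{proof}

\begin{defi}\rm
The {\em defect} of $G$ is
$\eta(G)=\frac23-Q(G;\frac52)/3^n
=\frac56\bigl(\Phi(\frac52)-\Qh(G;\frac52)\bigr)$.
\end{defi}

\begin{prop}\label{defect}
We have $\eta(G)=\E_\emptyset[b(w);\,w\neq0]$, and hence
$$|\eta(G)|\leq\E_\emptyset\bigl[\,|b(w)|;\ w\neq0\bigr]
\leq\eta(G)+38\,n^{-1/4}.$$
\end{prop}
\begin{proof}
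Fix a vertex $v$ and the values of $\tau$ elsewhere. The minor on $\{v\}$
is a line $\sspan s$, and some null word is non-zero at $v$ exactly when
$\tau_v=s$. So $\Pr_\emptyset(w_v\neq0)=\frac16$, and
$\E_\emptyset\,b(w)=\frac23$. The zero word has bias $1$, and by
(\ref{state}) it has probability $\E\,2^{-\nu(\tau)}=Q(G;\frac52)/3^n$.
This proves the identity. The inequalities follow from
$|b|=b+2\max(-b,0)$ and Theorem \ref{half}.
\end{proof}

Thus the polynomial measures only a signed average of biases, but
Theorem \ref{half} prevents cancellation in that average.

\begin{thm}\label{quant}
For every graph $G$, every set $U$ of $k$ vertices with $1\leq k<n$, and
every isotropic system $M$ on $U$,
$$|\pi_U(M)-1/N_k|\leq8\cdot6^k\bigl(\eta(G)+40\,n^{-1/4}\bigr).$$
In particular, $G$ is $k$-vertex-minor universal whenever
$$\eta(G)+40\,n^{-1/4}\leq2^{-(k+4)^2/2}.$$
\end{thm}
\begin{proof}
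Every word satisfies $|b_U(w)-b(w)|\leq2k/n$. By Proposition
\ref{compare} with $U'=\emptyset$, and Proposition \ref{defect},
$$\Delta(U)\leq3^k\,\E_\emptyset\bigl[\,|b(w)|;\ w\neq0\bigr]+2k/n
\leq3^k\bigl(\eta(G)+40\,n^{-1/4}\bigr).$$
The first claim now follows from Proposition \ref{equi}. Since
$8\cdot6^kN_k<2^{(k+4)^2/2}$, the hypothesis of the second claim makes
$\pi_U(L(H))$ positive for every $k$-set $U$ and every graph $H$ on $U$.
By Theorem \ref{bouchet}, $H$ is a vertex-minor of $G$.
\end{proof}

To pass from $x=\frac52$ to other points we need a local version. For
$u\in V$, let $c(u)$ be the probability that $L_\tau[\{u,v\}]$ is not
edgeless, where $\tau$ and $v\neq u$ are uniform. Six of the fifteen
systems on two vertices are not edgeless, so the random value is
$\frac25$.

\begin{thm}\label{pairs}
Every vertex of every graph satisfies $c(u)\leq\frac25+O(n^{-1/4})$. For
every $k$-set $U$ and every isotropic system $M$ on $U$,
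$$|\pi_U(M)-1/N_k|\leq3\cdot6^k\sum_{u\in U}\bigl(\tfrac25-c(u)\bigr)
+O_k(n^{-1/4}).$$
\end{thm}
\begin{proof}
Apply Proposition \ref{types} to the set $\{u\}$. Each system on $\{u\}$
has one non-zero functional. The vertex $v$ has such a type with
probability $c(u)$, and type $0$ with probability $\frac23(1-c(u))$.
Summing part 3 over the three systems gives
$$\E_{\{u\}}\bigl[b_{\{u\}}(w);\ w_u\neq0\bigr]
=\tfrac56\bigl(\tfrac25-c(u)\bigr).$$
By Theorem \ref{half}, the left side is at least $-19(n-1)^{-1/4}$, which
proves the first claim, and
$$\Delta(\{u\})\leq\tfrac56\bigl(\tfrac25-c(u)\bigr)+38(n-1)^{-1/4}.$$
If $w|_U\neq0$, then $w_u\neq0$ for some $u\in U$, and
$|b_U(w)|\leq|b_{\{u\}}(w)|+4k/n$. So Proposition \ref{compare} gives
$$\Delta(U)\leq3^{k-1}\sum_{u\in U}\Delta(\{u\})+4k/n.$$
Proposition \ref{equi} now gives the second claim with $\frac{20}9$ in
place of the factor $3$. By the first claim, enlarging this factor
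affects only the error term.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $(G_n)$ be a sequence of graphs whose orders $n$ tend to infinity.
The following are equivalent:
\begin{itemize}
\item[i.] $\Qh(G_n;x)\to\Phi(x)$ for some real $x\geq0$ with $x\neq3$,
\item[ii.] $\Qh(G_n;x)\to\Phi(x)$ for all $x\in[0,3]$,
\item[iii.] for every $\eps>0$, with probability tending to $1$, a
uniform null word of a uniform state is either zero or has between
$(\frac12-\eps)n$ and $(\frac12+\eps)n$ non-zero coordinates.
\end{itemize}
If they hold, then for every fixed $k$,
$$\max_{|U|=k}\ \max_M\ |\pi_U(M)-1/N_k|\to0,$$
and $G_n$ is $k$-vertex-minor universal for all sufficiently large $n$.
\end{thm}
\begin{proof}
By Proposition \ref{defect}, condition iii is equivalent to
$\eta(G_n)\to0$, that is, to condition i with $x=\frac52$. So ii implies
iii and iii implies i, and the last assertions follow from iii by
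Theorem \ref{quant}. It remains to show that i implies ii. Let $x$ be as
in i, let $t=x/3\neq1$, and let $\psi_k$ be as in the proof of Theorem
\ref{ext}.

We first find the limit of $\Pr(\xi_2=1)$. If $t<1$, then (\ref{chain})
gives, for each fixed $k\geq2$,
$$\frac{\Phi(x)}{\Phi_k(x)}-o(1)\leq\frac{\psi_2}{\Phi_2(x)}\leq1+o(1).$$
If $t>1$ the reverse inequalities hold. Letting $k\to\infty$, we get
$\psi_2\to\Phi_2(x)$ in both cases. Since $\psi_2=1+(t-1)\Pr(\xi_2=1)$
and $t\neq1$, it follows that $\Pr(\xi_2=1)\to\frac35$. Equivalently, the
average of $c(u)$ over all vertices tends to $\frac25$.

Now fix $k$ and average the second bound of Theorem \ref{pairs} over the
random set $U_k$. The expectation of
$\max_M|\pi_{U_k}(M)-1/N_k|$ tends to $0$. By Proposition \ref{random},
applied on $U_k$, the variables $\xi_1,\dots,\xi_k$ converge in
distribution to independent indicators with means
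$\theta_1,\dots,\theta_k$. Thus
\begin{equation}\label{finite}
\E\,s^{\sigma_k-1}\to\Phi_k(3s)\qquad\text{for all }s\geq0.
\end{equation}

Next we show that
\begin{equation}\label{tight}
\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \Pr(\sigma>\sigma_k)=0.
\end{equation}
If $t>1$, then $(t-1)\Pr(\sigma>\sigma_k)\leq\Qh(G_n;x)-\psi_k$. The right
side tends to $\Phi(x)-\Phi_k(x)$, and (\ref{tight}) follows. If $t<1$,
condition on the ordering and on $\tau$ outside $U_k$. This fixes $M_k$
and $\sigma-\sigma_k$. Applying Proposition \ref{pgf} to $M_k$, we find
$$\Qh(G_n;x)=\E\bigl[t^{\sigma-\sigma_k}\,\Qh(M_k;x)\bigr]
\leq m_k\bigl(1-(1-t)\Pr(\sigma>\sigma_k)\bigr),$$
where $m_k$ is the maximum of $\Qh(G;x)$ over graphs on $k$ vertices. The
left side tends to $\Phi(x)>0$, and $m_k\to\Phi(x)$ by Theorem \ref{ext}.
So (\ref{tight}) holds here too.

Finally, for $0\leq s\leq1$, Proposition \ref{pgf} gives
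$$\bigl|\Qh(G_n;3s)-\E\,s^{\sigma_k-1}\bigr|\leq\Pr(\sigma>\sigma_k).$$
Condition ii follows from (\ref{finite}) and (\ref{tight}).
\end{proof}

Taking $x=4$ and $x=0$, and recalling Corollary \ref{values}, we have the
following.

\begin{cor}
For every $k$ there are $\eps>0$ and $n_0$ such that a graph on
$n\geq n_0$ vertices is $k$-vertex-minor universal provided that either
\begin{enumerate}
\item it has at most $(2+\eps)(3/2)^n$ induced Eulerian subgraphs, or
\item the linear coefficient of its polynomial $Q$ is at least
$(\Phi(0)-\eps)3^{n-1}$.
\end{enumerate}
\end{cor}

\section{Relation to binary matroids and the vertex-minor Ramsey
problem}\label{matroid}

Theorem \ref{main} requires $Q$ to be very close to its extreme value.
To find one prescribed vertex-minor, much less is needed when $x$ is
large. For a state $\tau$ of $L(G)$, let ${\cal M}(\tau)$ be the binary
matroid on $V$ represented by the functionals $\lambda_v\in Z(\tau)^*$.
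Its rank is $\nu(\tau)$.

\begin{prop}\label{fund}
Let $B$ be a basis of ${\cal M}(\tau)$, and let $(w^a)_{a\in B}$ be the
basis of $Z(\tau)$ dual to $(\lambda_a)_{a\in B}$. There is a graph $G'$,
locally equivalent to $G$, in which the neighbors of each $a\in B$ are
the vertices $v\neq a$ with $\lambda_v(w^a)=1$. In particular, $B$ is
independent in $G'$.
\end{prop}
\begin{proof}
Let $\tau'$ be a state that differs from $\tau$ exactly on $B$. If
$z\in Z(\tau')$ and $a\in B$, then
$0=\omega(z,w^a)=\omega(z_a,\tau_a)$, so $z_a=0$. Thus $z$ is a null word
of $\tau$ that vanishes on $B$, and $z=0$.

Apply a linear map in each coordinate taking $\tau'_v$ to $(0,1)$. Since
$Z(\tau')=0$, the resulting system consists of the words
$(y_v,(A'y)_v)_v$ for some matrix $A'$, which is symmetric by isotropy.
Further coordinate maps fixing $(0,1)$ clear its diagonal. So $L(G)$ is
equivalent to $L(G')$ for a graph $G'$, which is locally equivalent to
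$G$ by Theorem \ref{bouchet}. The only coordinate $v$ with
$w^a_v\notin\{0,\tau'_v\}$ is $a$. Hence $w^a$ corresponds to the unit
vector $y$ at $a$, and is non-zero exactly at $a$ and its neighbors in
$G'$.
\end{proof}

\begin{prop}\label{pg}
For every graph $H$ there is an integer $d$ such that, if some
${\cal M}(\tau)$ has the binary projective geometry of rank $d$ as a
minor, then $G$ has a vertex-minor isomorphic to $H$.
\end{prop}
\begin{proof}
Let $h=|V(H)|$. By Ramsey's theorem, choose $R$ so that every graph on
$R$ vertices has a clique or an independent set of size $h^2$. Put
$d=(h+1)2^R$.

The minor can be written as a spanning restriction of
${\cal M}(\tau)/X$ with $X$ independent. Let $I$ be a basis of the minor,
and apply Proposition \ref{fund} to $B=X\cup I$. Contracting $X$ leaves
each $v$ represented by the vector $(\lambda_v(w^a))_{a\in I}$, and all
non-zero vectors occur. So in $G'$ the set $I$ is independent, and each of
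its subsets with at least two elements is the set of neighbors in $I$ of
some vertex outside $I$. We may therefore choose a set $Y$ of $R$
vertices outside $I$ such that every subset of $Y$ is the set of
neighbors in $Y$ of exactly $h+1$ vertices of $I$.

Some $h^2$ vertices of $Y$ form a clique or an independent set. If they
form a clique, locally complement at a vertex of $I$ adjacent to all of
$Y$. This makes them independent and changes no edge meeting $I$. Assign
the edges of $H$ to distinct vertices of this independent set. Then
assign the vertices of $H$ to distinct vertices of $I$ whose neighbors in
$Y$ correspond exactly to their incident edges. The chosen vertices
induce the graph obtained from $H$ by subdividing each edge once. Locally
complementing at the subdividing vertices and deleting them leaves $H$.
\end{proof}

We use the binary case of the growth rate theorem for matroids.

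\begin{thm}[Geelen and Kabell \cite{GK09}; see also \cite{GKW09}]
\label{growth}
For every $d$ there is a constant $C\geq1$ such that a simple binary
matroid of rank $r$, with no minor isomorphic to the binary projective
geometry of rank $d$, has at most $Cr^2$ elements.
\end{thm}

The next proof compares consecutive nullities by changing one coordinate
of the state, as is done for Selmer ranks by Klagsbrun, Mazur and Rubin
\cite{KMR14}. In place of equidistribution we use Theorem \ref{half}.

\begin{prop}\label{tail}
For every graph $H$ there is a constant $C\geq1$ such that, if $G$ has no
vertex-minor isomorphic to $H$, then for every integer $J\geq1$,
$$\Pr(\nu(\tau)\geq J)\geq(6CJ^2)^{-J}
-6\exp\Bigl(-\frac{n}{2^{15}C^4J^8}\Bigr).$$
\end{prop}
\begin{proof}
Take $d$ from Proposition \ref{pg} and $C$ from Theorem \ref{growth}. Put
$\eps=1/(2CJ^2)$ and $\delta=\delta_n(\eps)$. For a state $\tau$ and
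$\lambda\in Z(\tau)^*$, let $\mu_\tau(\lambda)$ be the proportion of
vertices with $\lambda_v=\lambda$. Let $e(\tau)$ be the proportion of
words of $Z(\tau)$ with bias at most $-\eps$, so that
$\E\,e(\tau)\leq\delta$ by Theorem \ref{half}. Orthogonality of
characters, as in Proposition \ref{types}, gives
$$\mu_\tau(0)-\mu_\tau(\lambda)
=\frac2{|Z(\tau)|}\sum_{w:\,\lambda(w)=1}b(w)\geq-\eps-2e(\tau).$$
If $\nu(\tau)=j<J$, then at most $Cj^2+1\leq CJ^2$ distinct functionals
occur, so one of them has $\mu_\tau(\lambda)\geq2\eps$. Hence
$\mu_\tau(0)\geq\eps-2e(\tau)$.

Fix a vertex $v$ and the values of $\tau$ elsewhere, and let $\sspan s$
be the minor on $\{v\}$. The two states with $\tau_v\neq s$ have the same
null words and have $\lambda_v=0$. The state with $\tau_v=s$ has
$\lambda_v\neq0$, and its nullity is larger by one. Averaging over $v$,
we obtain for $j<J$ that
$$2\Pr(\nu=j+1)\geq\E[\mu_\tau(0);\ \nu=j]\geq\eps\Pr(\nu=j)-2\delta.$$
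Let $T_j=\Pr(\nu\geq j)$. Then $2T_{j+1}\geq\eps(T_j-T_{j+1})-2\delta$,
so $T_{j+1}\geq\frac\eps3T_j-\delta$. Since $T_0=1$, this gives
$T_J\geq(\eps/3)^J-2\delta$, as claimed.
\end{proof}

\begin{thm}\label{gap}
For every graph $H$ there are $c>0$ and $x_0$ such that the following
hold for all graphs $G$ on $n$ vertices with no vertex-minor isomorphic
to $H$.
\begin{enumerate}
\item If $n$ is sufficiently large in terms of $H$, then $G$ has an
edgeless vertex-minor on at least $n^{1/10}$ vertices.
\item If $x\geq x_0$ and $n$ is sufficiently large in terms of $H$ and
$x$, then $Q(G;x)\geq e^{c\sqrt x}\,3^n$.
\end{enumerate}
\end{thm}
\begin{proof}
For part 1, take $J=\lceil n^{1/10}\rceil$ in Proposition \ref{tail}. The
first term is $e^{-O(n^{1/10}\log n)}$ and the second is
$e^{-\Omega(n^{1/5})}$. So some state has $\nu(\tau)\geq J$, and
Proposition \ref{fund} applies.

For part 2, take $J=\lfloor\sqrt{(x-2)/(6eC)}\rfloor$, which is positive
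for large $x$. By (\ref{state}) and Proposition \ref{tail},
$$Q(G;x)/3^n\geq(x-2)^J\Pr(\nu\geq J)\geq e^J-o(1)$$
as $n\to\infty$.
\end{proof}

By comparison, the minimum in Theorem \ref{ext} satisfies
$\Phi(x)\leq\prod_{i\geq2}(1+x/2^i)=e^{O(\log^2x)}$. So the hypothesis of
the following corollary allows $Q$ to be far above its minimum.

\begin{cor}\label{robust}
Suppose that $\limsup_{n\to\infty}Q(G_n;x)/3^n=e^{o(\sqrt x)}$ as
$x\to\infty$. Then every graph is isomorphic to a vertex-minor of $G_n$
for all sufficiently large $n$.
\end{cor}

Two questions remain. We do not know whether the conclusion of Corollary
\ref{robust} already follows when $Q(G_n;x)/3^n$ is bounded for a single
$x>3$. Also, Corollary \ref{mult} stops at $k$ of order $\log n$ because
the error $2^k\eps$ in Proposition \ref{step} must be small. Any positive
lower bound on that proportion for $k$ up to a fixed power of $n$ would
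prove the conjecture of \cite{AFFMP} in full.

\end{document}
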